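\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The continuous spectrum of quantum field theory on de Sitter space}
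\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vacuum Hilbert space of every nontrivial local quantum field theory on de Sitter space contains the principal series of every integer spin, with Lebesgue spectrum of infinite multiplicity. The only exceptions are the chiral theories in two dimensions. A discrete series representation also has infinite multiplicity, provided that it is not a limit of the non-tempered spectrum. This determines the absolutely continuous principal series part of the decomposition asked for by Penedones, Salehi Vaziri and Sun, in all dimensions and for arbitrary interactions.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq 1$, and let $G=\SO_0(1,d+1)$ be the connected isometry group of de Sitter space of dimension $d+1$. A quantum field theory on this space comes with a unitary representation $U$ of $G$ on its vacuum Hilbert space $\cH$. The irreducible unitary representations of $G$ include the principal series $\pi_{\sigma,\mu}$, labelled by a spin $\sigma\in\widehat{\SO(d)}$ and a mass parameter $\mu>0$. There are also the discrete series, when $d$ is odd, and the non-tempered representations, such as the complementary series. The decomposition of $U$ into irreducibles plays the role that the mass and spin spectrum plays in Minkowski space.

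Penedones, Salehi Vaziri and Sun asked in \cite{PSS} for this decomposition. For $d=1$ they found that free massive theories and conformal theories contain all the principal and discrete series with infinite degeneracy, chiral theories being an exception. They expect the same of generic interacting theories. For $d=2$ they found the principal series of all spins.

These results, like the earlier work on tensor products in \cite{Puk}, \cite{Repka} and \cite{Dobrev}, have two limitations:
\begin{enumerate}
\item[(1)] The theory is free or conformal, so that the question becomes a branching problem for a known representation.
\item[(2)] Even for those theories, the analysis of \cite{PSS} is complete only when $d\leq 2$.
\end{enumerate}
In Minkowski space one obtains a continuum in an interacting theory from the scattering states of Haag and Ruelle. As explained in \cite{BEM}, the ingredients of that construction are missing in de Sitter space.

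We will remove both limitations for the continuous spectrum. We work with the axioms of Borchers and Buchholz \cite{BB}, and need no particles, mass gap, stress tensor or perturbation expansion. Suppose that $\dim\cH>1$, and that the theory is not chiral if $d=1$. Then Theorem \ref{thmmain} gives an inclusion of representations
\begin{equation}\label{intro1}
\infty\cdot\bigoplus_{\sigma}\int_{(0,\infty)}^{\oplus}\pi_{\sigma,\mu}\,d\mu\ \subset\ U.
\end{equation}
Nothing larger is possible in a separable space. So the absolutely continuous principal series part of $U$ is the same in all these theories.

The same theorem shows that every discrete series representation has infinite multiplicity, unless it is weakly contained in the non-tempered part of $U$. In particular
\begin{equation}\label{intro2}
\infty\cdot L^2(G)\subset U
\end{equation}
whenever $d$ is even, and also when only finitely many non-tempered representations occur. We do not settle the excluded case of the discrete series, which is described in Remark \ref{remdiscrete}. Nor do we determine the singular and the non-tempered parts of $U$, which depend on the theory.

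Section 2 contains the axioms and the analytic tools. In Section 3 we form a vector $\psi_\ep$ by applying to the vacuum $d+5$ local operators, each translated to conformal time of size $\ep$ near a different point of future infinity. Theorem \ref{thmdelta} shows that
\begin{equation}\label{intro3}
\ep^{-\dim G}\int_G\langle\psi_\ep,U(g)\psi_\ep\rangle\,\varphi(g)\,dg\longrightarrow\gamma\,\varphi(1)\qquad(\varphi\in C_c(G))
\end{equation}
with $\gamma>0$. Hence $L^2(G)$ is weakly contained in $U$. This would still allow a dense point spectrum. The estimates of Section 4 show that the resolvent of the Casimir operator also converges on the spectrum, in measure. This forces the absolutely continuous densities to converge.

Several of the techniques have precedents. A product with a far translate serves as a test vector for trilinear periods in \cite{Venk}, and \cite{Hu} evaluates the corresponding integral of matrix coefficients through its concentration near the identity. The use of locality and analyticity to bound correlations follows the cluster theorems of field theory, for instance \cite{Fred}. The differential equation in Section 2.5 is a form of Harish-Chandra's method for the asymptotics of matrix coefficients, as in \cite{CM}.

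We deduce (\ref{intro1}) and (\ref{intro2}) in Section 5. The appendix proves the bound for correlations on which Sections 3 and 4 rely.

\section{Notations and preliminary results}

\subsection{Basic notations and axioms}
De Sitter space is the hyperboloid $\mathsf{x}\cdot\mathsf{x}=1$ in $\R^{1,d+1}$, with signature $(-,+,\dots,+)$. Its future infinity is the sphere $S^d$ of future null rays. A point $\mathsf{x}$ determines the open cap
$$\{\xi\in S^d\mid \mathsf{x}\cdot\xi>0\},$$
which shrinks as $\mathsf{x}$ moves to the future. Points with disjoint caps are spacelike separated.

We identify $S^d$ with $\R^d\cup\{\infty\}$, so that $G$ acts by M\"obius transformations. Let $n(x)$ be the translation by $x\in\R^d$, and let $a(\eta)$ be the dilation by $\eta>0$. Let $M=\SO(d)$ and $K=\SO(d+1)$. Write $\fg$ for the Lie algebra of $G$, and put
$$q=\dim G.$$
We write $|g|$ for the distance from $g$ to $1$ in a left invariant Riemannian metric. Let $B(x,r)$ be the open Euclidean ball, and let $B_r=B(0,r)$.

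The points whose cap is a bounded ball containing $0$ form a wedge $W$, also called a static patch. Its time evolution is $t\mapsto a(e^{-t})$.

A \emph{region} is a nonempty bounded contractible open subset of de Sitter space. A \emph{theory} consists of von Neumann algebras $\cA(O)$ indexed by regions, a continuous unitary representation $U$ of $G$, and a unit vector $\Omega$, all on a separable Hilbert space $\cH$. Inner products are linear in the second variable. We write $\alpha_g(A)=U(g)AU(g)^{-1}$ and $\omega(A)=\langle\Omega,A\Omega\rangle$. The axioms are as follows.
\begin{enumerate}
\item[(A1)] The map $O\mapsto\cA(O)$ preserves inclusions, and the algebras of spacelike separated regions commute.
\item[(A2)] $\alpha_g(\cA(O))=\cA(gO)$.
\item[(A3)] The space of $G$-invariant vectors is $\C\Omega$.
\item[(A4)] $\Omega$ is cyclic for every $\cA(O)$.
\item[(A5)] On the algebra $\cA(W)$ generated by the regions in $W$, the state $\omega$ satisfies the KMS condition at inverse temperature $2\pi$ for the time evolution of $W$.
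\end{enumerate}
These properties hold for every primary vacuum state in the sense of \cite{BB}; see Theorem 3.4, Corollary 4.4 and Section 6 there.

Write $U(n(x))=e^{ix\cdot P}$. When $d=1$, the theory is called \emph{chiral} if $P\geq0$ or $P\leq 0$. A chiral theory contains no principal series, since $P$ has spectrum $\R$ in each of them. We assume throughout that $\cH\neq\C\Omega$, and that the theory is not chiral if $d=1$.

For an open set $D\subset S^d$, let $\cB(D)$ be the von Neumann algebra generated by those $\cA(O)$ for which the cap of every point of $O$ lies in $D$. Then $\alpha_g(\cB(D))=\cB(gD)$, and the algebras of disjoint sets commute. By (A4), $\Omega$ is cyclic and separating for every $\cB(B_r)$.

\subsection{Representations of the de Sitter group}
For $\sigma\in\widehat M$ and $\mu>0$, we realize $\pi_{\sigma,\mu}$ on $L^2(\R^d;V_\sigma)$ in the noncompact picture. Thus
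\begin{equation}\label{noncompact}
\big(\pi_{\sigma,\mu}(n(x)a(e^{-t})m)\zeta\big)(y)=e^{(d/2+i\mu)t}\,\sigma(m)\,\zeta\big(e^tm^{-1}(y-x)\big)\qquad(m\in M).
\end{equation}
We use the following standard facts; see \cite{Knapp} and \cite{Dix}.
\begin{enumerate}
\item[(1)] The $\pi_{\sigma,\mu}$ are irreducible and pairwise inequivalent. Their $K$-types have finite multiplicities, which do not depend on $\mu$.
\item[(2)] The Plancherel measure is carried by the discrete series and the $\pi_{\sigma,\mu}$. For each $\sigma$ it has a positive density with respect to $d\mu$.
\item[(3)] Points of the unitary dual $\widehat G$ are closed. For each $\sigma$, the set $\{\pi_{\sigma,\mu}\mid\mu>0\}$ is open in $\widehat G$. Each discrete series representation is isolated in the tempered dual.
\item[(4)] An open set $\mathcal V\subset\widehat G$ corresponds to an ideal $\mathcal I$ of $C^*(G)$. The part of a unitary representation $(U,\cH)$ lying over $\mathcal V$ is the closed span of $U(\mathcal I)\cH$.
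\end{enumerate}
We denote by $U_{\rm nt}$ the part of $U$ lying over the non-tempered representations.

The Casimir operator is essentially self-adjoint on the smooth vectors of any unitary representation \cite{NS}, and $C_c^\infty(G)$ is a core for it in $L^2(G)$. By the Howe--Moore theorem \cite{HM} and (A3), $U(g)$ tends weakly to the projection onto $\C\Omega$ as $g\to\infty$.

\subsection{Bounds for correlations}
Fix a region $O_0$ such that the cap of each of its points contains $B_{1/3}$ and is contained in $B_1$. A \emph{smooth local operator} is an operator
$$A_0=\int_G\varphi(g)\alpha_g(A')\,dg,$$
where $A'$ is self-adjoint, $\varphi\in C_c^\infty(G)$ is real, and $\alpha_g(A')\in\cA(O_0)$ for all $g\in\supp\varphi$. By (A4), the vectors $A_0\Omega$ span a dense subspace. For a multi-index $\beta$, the derivative
$$\partial^\beta A_0=\partial_x^\beta\,\alpha_{n(x)}(A_0)\big|_{x=0}$$
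is again a smooth local operator. For a bounded operator $Y$ put
$$\|Y\|_\omega=\|Y\Omega\|+\|Y^*\Omega\|.$$

\begin{prop}\label{propisolation}
Let $A_0$ be a smooth local operator. For $r\geq1$ and $Y$ in the commutant $\cB(B_r)'$,
\begin{equation}
|\omega(Y\,\partial^\beta A_0)|\ll_{A_0,\beta} r^{\,d-|\beta|/3}\,\|Y\|_\omega.
\end{equation}
\end{prop}
The proof is given in the appendix. We draw two consequences.

\begin{cor}\label{corcluster}
Let $Y_r\in\cB(B_r)'$ be bounded in norm. For every bounded operator $X$,
$$\omega(XY_r)-\omega(X)\omega(Y_r)\to0\qquad\text{as }r\to\infty.$$
\end{cor}
\begin{proof}
A weak limit point $Y$ of the $Y_r$ commutes with every $\cB(B_r)$, and so do its translates. By Proposition \ref{propisolation}, all derivatives of order greater than $3d$ of the function $x\mapsto\omega(Y\alpha_{n(x)}(A_0))$ vanish. This function is bounded, so it is constant. By the Howe--Moore theorem its value is $\omega(Y)\omega(A_0)$. The same holds for $Y^*$. Hence $Y\Omega=\omega(Y)\Omega$, and the claim follows.
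\end{proof}

\begin{defn}
A self-adjoint operator $A\in\cB(B_1)$ is \emph{admissible} if $g\mapsto\alpha_g(A)$ is norm continuous and
\begin{equation}\label{admissible}
|\omega(YA)|\ll_A r^{-2q}\|Y\|_\omega\qquad(r\geq1,\ Y\in\cB(B_r)').
\end{equation}
\end{defn}
For admissible $A$, the function $c_A(x)=\omega(A\,\alpha_{n(x)}(A))$ is positive definite and is $O((1+|x|)^{-2q})$. Therefore
\begin{equation}
c_A(x)=\int_{\R^d}e^{ip\cdot x}s_A(p)\,dp
\end{equation}
for a continuous function $s_A\geq0$.

\begin{lem}\label{lemfrequency}
For every sufficiently large $p\in\R^d$ there is an admissible $A$ with $s_A(p)>0$.
\end{lem}
\begin{proof}
By Proposition \ref{propisolation}, $A=(\partial_1^2+\dots+\partial_d^2)^mA_0$ is admissible when $m$ is large. We have $A\Omega=\pm|P|^{2m}A_0\Omega$, and $\ker|P|=\C\Omega$ by the Howe--Moore theorem. So we can arrange that $s_A(p_0)>0$ for some $p_0\neq0$. When $d=1$ we can do this with either sign of $p_0$, because the theory is not chiral.

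Rotations, and dilations by $\eta\leq 1$, preserve admissibility. They carry $p_0$ to any larger vector, of the same sign if $d=1$.
\end{proof}

\subsection{Cauchy transforms}
Fix $\mu_0>0$ and $0<\kappa<\min(1,\mu_0)/8$. Put
$$I=(\mu_0-\kappa,\mu_0+\kappa).$$
Consider functions on the half disc $\{|z-i\mu_0|<\kappa,\ \Re z>0\}$ of the form
\begin{equation}\label{cauchy}
R(z)=\int_\R\frac{d\nu(\lambda)}{z-i\lambda}+b(z).
\end{equation}
Here $\nu$ is a finite complex measure, and $b$ is bounded and holomorphic on the whole disc. Let $\|R\|_*$ be the infimum of $\|\nu\|+\sup|b|$ over all such expressions.

We need the following classical results of Fatou and Kolmogorov; see \cite{Garnett}.
\begin{lem}\label{lemKolmogorov}
The boundary value $R(i\mu+0)$ exists for almost every $\mu\in I$, and
$$\operatorname{meas}\{\mu\in I\mid |R(i\mu+0)|>s\}\ll\|R\|_*/s\qquad(s>0).$$
If $b=0$ and $\nu\geq0$, then $\pi^{-1}\Re R(i\mu+0)$ is the density of the absolutely continuous part of $\nu$.
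\end{lem}

\subsection{Laplace transform of horospherical averages}
In this subsection $U$ may be any unitary representation of $G$. Let $H$ be the generator of $t\mapsto a(e^{-t})$, and let $T_j$ be the generators of the translations. Up to a real factor and a real additive constant, the Casimir element is
\begin{equation}\label{Casimir}
\cC=-(H+d/2)^2+\cC_M+\sum_{j=1}^dT_j\overline T_j.
\end{equation}
Here the $\overline T_j$ generate the opposite unipotent subgroup, and $\cC_M$ is a real multiple of the Casimir element of $M$.

Fix $\sigma\in\widehat M$, and let $c_\sigma$ be the value of $\cC_M$ on $\sigma$. Put
$$\cC_\sigma=\cC-c_\sigma,\qquad\Lambda=\max(\cC_\sigma,0)^{1/2}.$$
The self-adjoint operator $\Lambda$ commutes with $U(G)$, and it acts on $\pi_{\sigma,\mu}$ by the scalar $\mu$.

For $f\in C_c^\infty(\R^d)$ and a smooth $M$-finite vector $\zeta$, define
\begin{equation}
F(t;f,\zeta)=e^{dt/2}\int_{\R^d}f(x)\,U(n(x)a(e^{-t}))\zeta\,dx,\qquad Z(z;f,\zeta)=\int_0^\infty e^{-zt}F(t;f,\zeta)\,dt.
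\end{equation}
The second integral converges for $\Re z>d/2$.

\begin{lem}\label{lemLaplace}
The function $Z(z;f,\zeta)$ continues holomorphically to $\{\Re z>0,\ \Im z\neq0\}$. Suppose that $\zeta$ is of $M$-type $\sigma$.
\begin{enumerate}
\item[(1)] There are a vector $\rho=\rho(f,\zeta)$ and a function $Q(z)=Q(z;f,\zeta)$, holomorphic for $|z-i\mu_0|<2\kappa$, such that on the right half of this disc
\begin{equation}\label{polar}
Z(z;f,\zeta)=(z-i\Lambda)^{-1}\rho+Q(z).
\end{equation}
\item[(2)] Let $f$ range over a bounded subset of $C_c^\infty(\R^d)$. There is a Sobolev norm $S$, of order independent of $U$, such that $\|\rho\|$ and $\sup_{|z-i\mu_0|\leq\kappa}\|Q(z)\|$ are $O(S(\zeta))$. For every vector $\xi$, the functions
$$\langle\xi,Z(z;f,\zeta)\rangle\quad\text{and}\quad\langle Z(\bar z;f,\zeta),\xi\rangle$$
have norm $\|\cdot\|_*\ll\|\xi\|S(\zeta)$.
\item[(3)] If $U=\pi_{\sigma,\mu}$ with $\mu\in I$, and $f\neq0$, then $\rho(f,\zeta)\neq0$ for some $\zeta$.
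\end{enumerate}
\end{lem}
\begin{proof}
Differentiation and integration by parts give
$$\partial_tF(t;f,\zeta)=F(t;f,(H+d/2)\zeta),\qquad F(t;f,T_j\zeta)=-e^{-t}F(t;\partial_jf,\zeta).$$
So for $\zeta$ of type $\sigma$, formula (\ref{Casimir}) yields
$$F''+\cC_\sigma F=-e^{-t}\sum_jF(t;\partial_jf,\overline T_j\zeta).$$
Taking Laplace transforms, we obtain
\begin{equation}\label{recursion}
(z^2+\cC_\sigma)Z(z;f,\zeta)=V(z):=zF(0)+F'(0)-\sum_jZ(z+1;\partial_jf,\overline T_j\zeta).
\end{equation}
If $\Re z>0$ and $\Im z\neq0$, then $z^2$ is not real, so $z^2+\cC_\sigma$ is invertible. The vectors $\overline T_j\zeta$ are again $M$-finite. We decompose them into $M$-types and apply (\ref{recursion}) finitely many times. This continues $Z$ as claimed. It also shows that $V$ is holomorphic for $\Re z>-1$, $\Im z\neq0$, and is $O(S(\zeta))$ on compact subsets of this set.

Expand $V(z)=\sum_m(z-i\mu_0)^mV_m$. Then $\|V_m\|\ll(7\kappa)^{-m}S(\zeta)$. Fix a continuous function $\chi$ on $\R$ which equals $1$ for $|\lambda-\mu_0|\leq2\kappa$ and vanishes for $|\lambda-\mu_0|\geq3\kappa$. Define
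\begin{equation}
\rho=\sum_m\frac{\chi(\Lambda)}{2i\Lambda}(i\Lambda-i\mu_0)^mV_m.
\end{equation}
Then $Z(z)-(z-i\Lambda)^{-1}\rho$ is the sum of $(1-\chi(\Lambda))(z^2+\cC_\sigma)^{-1}V(z)$ and
$$\sum_m\frac{\chi(\Lambda)}{z-i\Lambda}\left(\frac{(z-i\mu_0)^m}{z+i\Lambda}-\frac{(i\Lambda-i\mu_0)^m}{2i\Lambda}\right)V_m.$$
The first term is holomorphic for $|z-i\mu_0|<2\kappa$. In the second, the singularity is removable and the $m$-th operator has norm $O((4\kappa)^m)$. This proves (1) and the bounds for $\rho$ and $Q$.

By the spectral theorem, $\langle\xi,Z(z)\rangle$ now has the form (\ref{cauchy}), with the bound stated in (2). The same construction near $-i\mu_0$ gives $Z(\bar z)=(\bar z+i\Lambda)^{-1}\rho^-+Q^-(\bar z)$. This proves the bound for $\langle Z(\bar z),\xi\rangle$.

In the situation of (3), $\rho$ is the residue of $Z$ at $i\mu$. Take $\zeta=\vartheta\otimes v$, where $\vartheta\in C_c^\infty(\R^d)$ is radial with integral $1$ and $0\neq v\in V_\sigma$. By (\ref{noncompact}) we have $F(t)=e^{i\mu t}f\otimes v+O(e^{-t})$. So $\rho=f\otimes v$.
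\end{proof}

\begin{rem}\label{remnatural}
The vectors $Z(z)$, $Q(z)$ and $\rho$ are obtained from derivatives of $\zeta$ by integrating $U$ against finite measures on $G$, applying $C_0$ functions of $\cC$, and taking limits which are uniform in $U$. Hence they are compatible with direct integrals, and with any bounded map which intertwines these operations.
\end{rem}

\section{Matrix coefficient of a product of translates}
From now on $U$ is the representation of the theory, and $\ep$ tends to $0$ along a sequence.

\subsection{Choice of the test vector}
Let $k=d+5$. Choose points $x_1,\dots,x_k\in\R^d$ whose coordinates are algebraically independent over $\mathbb{Q}$. We regard $\Xi\in\fg$ as a vector field on $\R^d$.

\begin{lem}\label{lemrigid}
Fix $1\leq j\leq k$.
\begin{enumerate}
\item[(1)] No nonzero $\Xi\in\fg$ vanishes at all the points $x_i$ with $i\neq j$.
\item[(2)] For $g$ in a fixed compact subset of $G$, there is an index $i\neq j$ such that the spherical distance from $x_i$ to $\{gx_1,\dots,gx_k\}$ is $\gg|g|$.
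\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $g^{-1}$ maps $\{x_i\mid i\neq j\}$ into $\{x_1,\dots,x_k\}$. M\"obius transformations preserve the squared cross ratios of four points. By algebraic independence, different sets of four of our points have different cross ratios. So $g$ preserves each four-element subset of $\{x_i\mid i\neq j\}$. As $k-1\geq5$, it fixes each of these points. It then has at least $d+3$ eigenvectors in general position in $\R^{1,d+1}$, so $g=1$.

Applying this to $\exp(t\Xi)$ gives (1). Statement (2) follows from (1) when $g$ is near $1$, and from the previous paragraph and compactness otherwise.
\end{proof}

Consider the vector space
$$\mathcal N=\Big\{(p_1,\dots,p_k)\in(\R^d)^k\ \Big|\ \sum_ip_i\cdot\Xi(x_i)=0\text{ for all }\Xi\in\fg\Big\}.$$
By Lemma \ref{lemrigid}(1), it projects onto each factor $\R^d$. So it contains an element $(p_i)$ all of whose components are nonzero. After scaling this element, Lemma \ref{lemfrequency} provides admissible operators $A_i$ with $s_{A_i}(p_i)>0$.

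\begin{defn}
Put $y_i=n(x_i)a(\ep)$ and
\begin{equation}
\psi_\ep=\prod_{i=1}^k\alpha_{y_i}(A_i)\,\Omega.
\end{equation}
\end{defn}
The factors are self-adjoint, and they commute when $\ep$ is small.

For $g$ in a compact set, the cap $gy_iB_r$ contains $gx_i$ and has spherical diameter $O(r\ep)$. So (\ref{admissible}) takes the following form. If $D$ is at spherical distance at least $s$ from $gx_i$, and $s/\ep$ is sufficiently large, then $\alpha_{gy_i}(A_i)$ commutes with $\cB(D)$ and
\begin{equation}\label{isolated}
|\omega(Y\alpha_{gy_i}(A_i))|\ll(\ep/s)^{2q}\,\|Y\|_\omega\qquad(Y\in\cB(D)).
\end{equation}

\subsection{Concentration at the identity}
\begin{lem}\label{lemconcentration}
Fix $j$ and $L\geq1$. Let $\psi'$ be obtained from $\psi_\ep$ by replacing $A_j$ with any self-adjoint $A'\in\cB(B_L)$ such that $\|A'\|\leq2\|A_j\|$. Then, uniformly in $A'$ and for $g$ in a compact set,
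\begin{equation}
|\langle\psi',U(g)\psi'\rangle|\ll_L(1+|g|/\ep)^{-2q}.
\end{equation}
\end{lem}
\begin{proof}
The claim is trivial if $|g|/\ep$ is bounded. Otherwise choose $i\neq j$ by Lemma \ref{lemrigid}(2). The matrix coefficient is the vacuum expectation of a product of $2k$ bounded operators, one of which is $\alpha_{y_i}(A_i)$. All the others are localized at distance $\gg|g|$ from $x_i$. Now apply (\ref{isolated}).
\end{proof}

\begin{theo}\label{thmdelta}
There is $\gamma>0$ such that (\ref{intro3}) holds as $\ep\to0$.
\end{theo}
\begin{proof}
By Lemma \ref{lemconcentration}, we may restrict the integral to a small neighborhood of $1$. Substitute $g=\exp(\ep\Xi)$. For fixed $\Xi$ we have
$$y_i^{-1}\exp(\ep\Xi)\,y_i\longrightarrow n(\Xi(x_i)).$$
By norm continuity and locality,
$$\langle\psi_\ep,U(\exp\ep\Xi)\psi_\ep\rangle=\omega\Big(\prod_i\alpha_{y_i}(X_i)\Big)+o(1),\qquad X_i=A_i\,\alpha_{n(\Xi(x_i))}(A_i).$$
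After conjugation by $y_1^{-1}$, the factors with $i>1$ commute with $\cB(B_{c/\ep})$ for some $c>0$. Corollary \ref{corcluster} therefore splits off the first factor. Repeating this, we find that the limit is $\prod_ic_{A_i}(\Xi(x_i))$.

Lemma \ref{lemconcentration} justifies dominated convergence. So (\ref{intro3}) holds with
$$\gamma=\int_\fg\prod_ic_{A_i}(\Xi(x_i))\,d\Xi.$$

It remains to show that $\gamma>0$. Let $m:(\R^d)^k\to\fg^*$ be the transpose of evaluation at the $x_i$. It is surjective, with kernel $\mathcal N$. Inserting the factor $e^{-t|\Xi|^2}$ in the integral, we get, for a constant $c>0$,
$$\gamma=c\lim_{t\to0}\ t^{-q/2}\int_{(\R^d)^k}e^{-|m(p')|^2/4t}\prod_is_{A_i}(p_i')\,dp'.$$
The product is nonnegative, and it has a positive lower bound near the point $(p_i)\in\mathcal N$. As $\mathcal N$ has codimension $q$, the limit is positive.
\end{proof}

\subsection{The asymptotic embedding}
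For $h\in C_c^\infty(G)$ put
\begin{equation}
\Psi_\ep(h)=\gamma^{-1/2}\ep^{-q/2}\int_Gh(g)\,U(g)\psi_\ep\,dg.
\end{equation}
This map intertwines left translation with $U$. By Theorem \ref{thmdelta},
\begin{equation}\label{isometry}
\langle\Psi_\ep(h),\Psi_\ep(h')\rangle\longrightarrow\langle h,h'\rangle_{L^2(G)}.
\end{equation}
Applying this to derivatives of $h$, we see that every Sobolev norm of $\Psi_\ep(h)$ is bounded as $\ep\to0$.

Consider the Banach space of bounded sequences in $\cH$ modulo null sequences. By (\ref{isometry}), the map $h\mapsto(\Psi_\ep(h))$ extends to an isometry $\iota$ from $L^2(G)$ into this space. We say that a sequence $(u_\ep)$ \emph{represents} $u$ if its class is $\iota(u)$. The inner products of representing sequences converge to the inner products in $L^2(G)$.

\begin{lem}\label{lemiota}
\begin{enumerate}
\item[(1)] The map $\iota$ intertwines the actions of finite measures on $G$, of $C^*(G)$, and of $C_0$ functions of $\cC$.
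\item[(2)] Suppose that $u\in L^2(G)$ has $K$-type $\tau$ and lies over an open set $\mathcal V\subset\widehat G$. Then $u$ is represented by vectors of $\cH$ which have $K$-type $\tau$ and lie over $\mathcal V$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $\Psi_\ep$ intertwines compactly supported measures exactly. The first two claims of (1) follow by approximation in norm. Also $\Psi_\ep$ intertwines $\cC\pm i$, and $(\cC\pm i)C_c^\infty(G)$ is dense in $L^2(G)$. So $\iota$ intertwines $(\cC\pm i)^{-1}$, and these generate the $C_0$ functions of $\cC$.

Part (2) follows from (1), from fact (4) of Section 2.2, and by applying the projection onto the $K$-type $\tau$.
\end{proof}

\section{Upper bound for the pairing with late-time vectors}
Let
$$G^\circ=\{g\in G\mid gx_i\neq\infty\text{ for all }i\}.$$
This is an open dense set of full measure, stable under left multiplication by $M$.

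\subsection{Operators localized in a small ball}
The part of $\Psi_\ep(h)$ which has a factor in a given ball of radius comparable to $\ep$ has norm $O(\ep^{d/2})$. The next proposition improves on the bound which this would give.

\begin{prop}\label{propsmallball}
Let $h\in C_c^\infty(G^\circ)$ and $R\geq1$. There are numbers $\delta_\ep\to0$ such that, for all $|x_0|\leq R$ and all $X\in\cB(B(x_0,R\ep))$,
\begin{equation}
|\langle\Psi_\ep(h),X\Omega\rangle|\leq\delta_\ep\,\ep^{d/2}\,\|X\|_\omega.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $X$ is self-adjoint and $\|X\Omega\|\leq1$. Put $D_0=B(x_0,R\ep)$ and
$$E_j=\{g\in\supp h\mid gy_jB_1\cap D_0\neq\emptyset\}.$$
For $g\in\supp h$ the points $gx_i$ are uniformly separated. So for small $\ep$ the sets $E_j$ are disjoint, and all but at most one of the $gx_i$ are at distance $\gg1$ from $D_0$. Since $g\mapsto gx_j$ is a submersion, $E_j$ has volume $O(\ep^d)$.

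Suppose first that $g\in\supp h$ lies in no $E_j$. Then $X$ commutes with every $\alpha_{gy_l}(A_l)$. Choose $i$ with $gx_i$ at distance $\gg1$ from $D_0$. The operator $Y=X\prod_{l\neq i}\alpha_{gy_l}(A_l)$ satisfies $\|Y\|_\omega\ll1$. By (\ref{isolated}),
\begin{equation}\label{offdiagonal}
|\langle U(g)\psi_\ep,X\Omega\rangle|\ll\ep^{2q}.
\end{equation}

Now suppose that $g\in E_j$. Then $D_0\subset gy_jB_L$, where $L\geq1$ depends only on $h$ and $R$. Let $\mathcal M=\cB(B_L)$ and $0<\theta<1$. Average $A_j$ against a narrow Gaussian under the modular group of $(\mathcal M,\Omega)$. This gives a self-adjoint $\widetilde A_j\in\mathcal M$, entire for that group, such that
$$\|\widetilde A_j\|\leq\|A_j\|,\qquad\|(A_j-\widetilde A_j)\Omega\|\leq\theta.$$
For an entire element we have $\widetilde A_j\Omega\in\mathcal M'\Omega$. Hence
\begin{equation}\label{rightbounded}
\|X'\widetilde A_j\Omega\|\leq C_\theta\|X'\Omega\|\qquad(X'\in\mathcal M).
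\end{equation}
Write $\psi_\ep=\widetilde\psi+\psi'$ according to $A_j=\widetilde A_j+(A_j-\widetilde A_j)$.

For $\widetilde\psi$ we argue as before, with an index $i\neq j$. The operator $Y$ is now a product of $\alpha_{gy_j}(\widetilde A_j)X$ with bounded operators which commute with both of these factors. By (\ref{rightbounded}) we have $\|Y\|_\omega\ll_\theta1$. Thus
\begin{equation}\label{diagonal1}
|\langle U(g)\widetilde\psi,X\Omega\rangle|\ll_\theta\ep^{2q}.
\end{equation}

For $\psi'$ we have $\|\psi'\|\ll\theta$. Together with Lemma \ref{lemconcentration}, this gives
\begin{equation}\label{diagonal2}
\Big\|\int_{E_j}h(g)U(g)\psi'\,dg\Big\|^2\ll\operatorname{vol}(E_j)\int_{|g|\ll1}\min\big(\theta^2,(\ep/|g|)^{2q}\big)\,dg\ll\theta\,\ep^{d+q},
\end{equation}
with constants independent of $\theta$.

Combining (\ref{offdiagonal}), (\ref{diagonal1}) and (\ref{diagonal2}), we obtain
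$$|\langle\Psi_\ep(h),X\Omega\rangle|\leq C\theta^{1/2}\ep^{d/2}+C_\theta'\,\ep^{3q/2}.$$
As $3q>d$ and $\theta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Convergence of the boundary values}
\begin{prop}\label{propboundary}
Let $f\in C_c^\infty(\R^d)$ and $h,h'\in C_c^\infty(G^\circ)$, with $h'$ of $M$-type $\sigma$ under left translation. Then
\begin{equation}
\langle\Psi_\ep(h),Z(i\mu+0;f,\Psi_\ep(h'))\rangle\longrightarrow\langle h,Z(i\mu+0;f,h')\rangle
\end{equation}
in measure on $I$. The right side is computed in $L^2(G)$, and both sides denote boundary values of scalar functions.
\end{prop}
\begin{proof}
Put $\zeta_\ep=\Psi_\ep(h')$. Since $\supp h'$ is a compact subset of $G^\circ$, there is a fixed $R_0$ such that $\zeta_\ep=X_\ep\Omega$ with
\begin{equation}\label{Xeps}
X_\ep\in\cB(B_{R_0}),\qquad\|X_\ep\|\ll\ep^{-q/2},\qquad X_\ep^*\Omega=\Psi_\ep(\overline{h'}).
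\end{equation}
Choose $t_0$ so large that, for every $g\in\supp h$ and every ball of radius $R_0e^{-t_0}$, some $gx_i$ is at distance $\gg1$ from the ball. Put $t_\ep=\log(1/\ep)$. For $\Re z>d/2$ we split
$$\int_0^\infty e^{-zt}\langle\Psi_\ep(h),F(t;f,\zeta_\ep)\rangle\,dt$$
at $t_0$ and at $t_\ep$.

The integral over $[0,t_0]$ is entire in $z$. By (\ref{isometry}) it converges to the corresponding integral in $L^2(G)$.

For $t\geq t_0$, the operator $\alpha_{n(x)a(e^{-t})}(X_\ep)$ is localized in a ball of radius $R_0e^{-t_0}$. By (\ref{isolated}) and (\ref{Xeps}),
\begin{equation}\label{middle}
|\langle\Psi_\ep(h),F(t;f,\zeta_\ep)\rangle|\ll\ep^{q}e^{dt/2}.
\end{equation}
So the integral over $[t_0,t_\ep]$, which is also entire, is $O(\ep^{q-d/2})$ for $\Re z\geq0$. Letting $\ep\to0$ in (\ref{middle}), we also see that $\langle h,F(t;f,h')\rangle=0$ for $t\geq t_0$.

It remains to prove that the integral over $[t_\ep,\infty)$, after analytic continuation, has boundary values which tend to $0$ in measure. Choose a real $\vartheta\in C_c^\infty(\R^d)$ with $\sum_{l\in\Z^d}\vartheta(x-l)=1$. Put
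$$f_l(x)=f(\ep l+\ep x)\vartheta(x),\qquad b_l=n(\ep l)a(\ep).$$
The $f_l$ lie in a fixed bounded subset of $C_c^\infty(\R^d)$, and only $O(\ep^{-d})$ of them are nonzero. A change of variables gives
$$F(t_\ep+t;f,\zeta_\ep)=\ep^{d/2}\sum_lU(b_l)F(t;f_l,\zeta_\ep).$$
So the integral in question equals
\begin{equation}\label{tail}
\ep^z\cdot\ep^{d/2}\sum_lR_l(z),\qquad R_l(z)=\langle\Psi_\ep(h),U(b_l)Z(z;f_l,\zeta_\ep)\rangle.
\end{equation}

For $\Re z>d/2$, we have $U(b_l)Z(z;f_l,\zeta_\ep)=X\Omega$ with $X\in\cB(B(\ep l,R\ep))$, where $R$ is fixed. Moreover
$$X^*\Omega=U(b_l)Z(\bar z;\overline{f_l},\Psi_\ep(\overline{h'})).$$
Apply Proposition \ref{propsmallball}, and the Riesz representation theorem in $\cH\oplus\overline{\cH}$. We get vectors $\xi_l$ and $\xi_l'$ of norm $O(\delta_\ep\ep^{d/2})$ such that
$$\langle\Psi_\ep(h),X\Omega\rangle=\langle\xi_l,X\Omega\rangle+\langle X^*\Omega,\xi_l'\rangle\qquad\text{for all }X\in\cB(B(\ep l,R\ep)).$$
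Consequently
$$R_l(z)=\langle U(b_l)^{-1}\xi_l,Z(z;f_l,\zeta_\ep)\rangle+\langle Z(\bar z;\overline{f_l},\Psi_\ep(\overline{h'})),U(b_l)^{-1}\xi_l'\rangle.$$
Both sides are holomorphic, so this identity holds for $\Re z>0$, $\Im z>0$.

The Sobolev norms of $\zeta_\ep$ and $\Psi_\ep(\overline{h'})$ are bounded. Lemma \ref{lemLaplace}(2), applied to $\sigma$ and to $\bar\sigma$, gives $\|R_l\|_*\ll\delta_\ep\ep^{d/2}$. Therefore
$$\Big\|\ep^{d/2}\sum_lR_l\Big\|_*\ll\ep^{d/2}\cdot\ep^{-d}\cdot\delta_\ep\ep^{d/2}=\delta_\ep.$$
Since $|\ep^{i\mu}|=1$, Lemma \ref{lemKolmogorov} shows that the boundary values of (\ref{tail}) tend to $0$ in measure.
\end{proof}

\section{Conclusion}
We keep $\sigma$ and $I$ fixed. Let $u,v\in L^2(G)$ be represented by $(u_\ep)$ and $(v_\ep)$. Call the pair $(u,v)$ \emph{stable} if the boundary values of
$$\langle u_\ep,(z-i\Lambda)^{-1}v_\ep\rangle$$
converge in measure on $I$ to those of $\langle u,(z-i\Lambda)^{-1}v\rangle$.

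The displayed function has norm $\|\cdot\|_*\leq\|u_\ep\|\|v_\ep\|$. By Lemma \ref{lemKolmogorov}, stability does not depend on the representing sequences, and it is preserved by linear combinations and norm limits in each variable. It is also preserved when $u$ and $v$ are translated by the same element of $G$. Hence
$$\cG=\{v\in L^2(G)\mid(u,v)\text{ is stable for every }u\in L^2(G)\}$$
is a closed invariant subspace.

\begin{prop}\label{propstable}
For almost every $\mu\in I$, the representation $\pi_{\sigma,\mu}$ has infinite multiplicity in the direct integral decomposition of $\cG$.
\end{prop}
\begin{proof}
Fix $0\neq f\in C_c^\infty(\R^d)$. Let $\Pi_\sigma$ be the projection onto the $M$-type $\sigma$, in any representation. It preserves $C_c^\infty(G^\circ)$.

Let $h'\in\Pi_\sigma C_c^\infty(G^\circ)$. By Remark \ref{remnatural} and Lemma \ref{lemiota}(1), the vectors $\rho(f,h')$ and $Q(z;f,h')$ are represented by $\rho(f,\Psi_\ep(h'))$ and $Q(z;f,\Psi_\ep(h'))$. Pair (\ref{polar}) with $\Psi_\ep(h)$, where $h\in C_c^\infty(G^\circ)$. The term containing $Q$ converges at every point of $iI$, and the term containing $Z$ converges in measure by Proposition \ref{propboundary}. So $(h,\rho(f,h'))$ is stable. As such $h$ are dense in $L^2(G)$, we conclude that
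\begin{equation}\label{rhoinG}
\rho(f,h')\in\cG.
\end{equation}

Write $\pi=\pi_{\sigma,\mu}$. Under the Plancherel isomorphism $h\mapsto\pi(h)$, the fiber of $\cG$ at $\pi$ consists of the Hilbert--Schmidt operators $T$ with $T=Te_\mu$, where $e_\mu$ is a measurable field of projections. The multiplicity of $\pi$ is the rank of $e_\mu$.

For a smooth vector $\zeta$ of $\pi$, put $\ell(\zeta)=\rho(f,\Pi_\sigma\zeta)$. By Lemma \ref{lemLaplace}, $\ell$ is continuous and nonzero. By Remark \ref{remnatural}, the fiber of $\rho(f,\Pi_\sigma h)$ is the operator $v\mapsto\ell(\pi(h)v)$. Thus (\ref{rhoinG}) shows that, outside a null set of $\mu\in I$,
\begin{equation}\label{vanishing}
e_\mu v=0\quad\Longrightarrow\quad\ell(\pi(h)v)=0
\end{equation}
for all $h$ in a countable dense subset of $C_c^\infty(G^\circ)$.

Suppose that $e_\mu$ has finite rank for such a $\mu$. Then it kills some nonzero $K$-finite vector $v$. By (\ref{vanishing}), the continuous function $g\mapsto\ell(\pi(g)v)$ vanishes on $G^\circ$, and hence on $G$. As $\pi$ is irreducible, the translates of $v$ span a dense subspace of the smooth vectors. So $\ell=0$, which is a contradiction.
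\end{proof}

\begin{theo}\label{thmmain}
Let $(\cA,U,\Omega)$ be a theory on de Sitter space of dimension $d+1\geq2$ which satisfies {\rm(A1)--(A5)}. Suppose that $\cH\neq\C\Omega$, and that the theory is not chiral if $d=1$.
\begin{enumerate}
\item[(1)] The regular representation $L^2(G)$ is weakly contained in $U$.
\item[(2)] For every $\sigma\in\widehat{\SO(d)}$, the representation $U$ contains the direct sum of infinitely many copies of $\int_{(0,\infty)}^\oplus\pi_{\sigma,\mu}\,d\mu$.
\item[(3)] Every discrete series representation which is not weakly contained in $U_{\rm nt}$ occurs in $U$ with infinite multiplicity.
\end{enumerate}
In particular, $U$ contains $\infty\cdot L^2(G)$ if $d$ is even, or if $U_{\rm nt}$ is a sum of copies of finitely many irreducible representations.
\end{theo}
\begin{proof}
Part (1) follows from (\ref{isometry}).

For (2), fix a $K$-type $\tau$ which occurs in the $\pi_{\sigma,\mu}$, and an integer $m\geq1$. By Proposition \ref{propstable}, there are vectors $u_1,\dots,u_m\in\cG$ of $K$-type $\tau$, lying over $\{\pi_{\sigma,\mu}\mid\mu>0\}$, whose matrix of spectral measures for $\Lambda$ is $\delta_{ij}\mathbf 1_I(\mu)\,d\mu$.

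Let $\cH_{\sigma,\tau}$ be the space of vectors in $\cH$ which have $K$-type $\tau$ and lie over the same open set. By Lemma \ref{lemiota}(2), we can represent $u_i$ by vectors $u_{i,\ep}\in\cH_{\sigma,\tau}$. Let $\Gamma_\ep(\mu)$ be the density of the absolutely continuous part of their matrix of spectral measures.

For every linear combination $u$ of the $u_i$, the pair $(u,u)$ is stable. By the last statement of Lemma \ref{lemKolmogorov} and polarization, $\Gamma_\ep$ converges in measure on $I$ to the identity matrix. So $\Gamma_\ep(\mu)$ has rank $m$ outside a subset of $I$ whose measure tends to $0$.

Almost everywhere, this rank is at most the absolutely continuous multiplicity of $\Lambda$ on $\cH_{\sigma,\tau}$, which does not depend on $\ep$ or $m$. That multiplicity is therefore infinite almost everywhere on $I$. It equals the multiplicity of $\pi_{\sigma,\mu}$ in the absolutely continuous part of $U$, multiplied by the finite dimension of the $\tau$-isotypic subspace of $\pi_{\sigma,\mu}$. Countably many intervals $I$ cover $(0,\infty)$, so (2) follows.

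For (3), let $\pi$ be such a discrete series representation. It is isolated in the tempered dual, and it lies outside the support of $U_{\rm nt}$. So there is an open set $\mathcal V\ni\pi$ in $\widehat G$ which contains no other point of the support of $U$.

Let $\tau$ be a $K$-type of $\pi$. The vectors of $K$-type $\tau$ in the $\pi$-isotypic subspace of $L^2(G)$ form a space of infinite dimension. By Lemma \ref{lemiota}(2), the corresponding subspace of $\cH$ contains arbitrarily many almost orthonormal vectors. Hence $\pi$ has infinite multiplicity in $U$.

The last assertion follows from the Plancherel theorem, since there is no discrete series when $d$ is even, and since points of $\widehat G$ are closed.
\end{proof}

\begin{cor}
Under the hypotheses of the last assertion of Theorem \ref{thmmain}, $U$ contains the tensor product of any two tempered representations of $G$ on separable Hilbert spaces.
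\end{cor}
\begin{proof}
By \cite{CHH}, the $K$-finite matrix coefficients of a tempered representation lie in $L^{4}(G)$. So the tensor product has a dense set of vectors with square integrable matrix coefficients, and it embeds in $\infty\cdot L^2(G)$.
\end{proof}

\begin{rem}\label{remdiscrete}
The hypothesis in (3) is automatic when $\pi$ is isolated in $\widehat G$. One can list such representations by comparing infinitesimal characters. In the notation of \cite{PSS}, they include all $\mathcal D_p^\pm$ with $p\geq2$ when $d=1$. When $d=3$ they include all $\mathcal U_{s,t}^\pm$ with $t\geq1$, and hence the massless representations of every spin $s\geq2$. For $\mathcal D_1^\pm$ and $\mathcal U_{s,0}^\pm$, our argument gives only weak containment if the complementary series in $U$ accumulate at them.
\end{rem}

\appendix
\section{Bound for the correlations of a derivative}
We prove Proposition \ref{propisolation}. By the Cauchy--Schwarz inequality we may assume that $r\geq10$. By linearity we may assume that $Y$ is self-adjoint, $\|Y\Omega\|\leq1$ and $\|A_0\Omega\|\leq1$. Below, $c$ and $C$ denote positive constants which do not depend on $r$ or $Y$.

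\subsection{Analytic continuation in conformal time}
Let $A\in\cA(W)$ be self-adjoint. By (A5), the vector $U(a(e^{-t}))A\Omega$ extends continuously to the strip $0\leq\Im t\leq\pi$ and holomorphically to its interior. Its norm equals $\|A\Omega\|$ on both boundary lines, and so it is at most $\|A\Omega\|$ throughout. In particular
$$\Phi(\eta)=U(a(\eta))A_0\Omega$$
is defined for $\Im\eta\leq0$, $\eta\neq0$, and it has norm at most $1$.

For $|y|\leq1/4$ the operator $\alpha_{n(y)}(A_0)$ also lies in $\cA(W)$. For $\eta>0$ we have
$$U(a(\eta))\,\alpha_{n(y)}(A_0)\Omega=e^{i\eta\,y\cdot P}\Phi(\eta).$$
After multiplication by the spectral projection of $P$ onto a bounded set, both sides are holomorphic in the lower half plane. So the identity persists there, and
$$\big\|e^{|\Im\eta|\,y\cdot P}\Phi(\eta)\big\|\leq1\qquad(|y|\leq1/4).$$
Taking $y$ in the coordinate directions, we obtain
\begin{equation}\label{momentumdecay}
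\|\mathbf 1_{|P|>s}\,\Phi(\eta)\|\leq Ce^{-cs|\Im\eta|}\qquad(s\geq0).
\end{equation}

\subsection{End of the proof}
Put
$$u(\eta,x)=\langle Y\Omega,e^{ix\cdot P}\Phi(\eta)\rangle.$$
If $0<\eta<r/2$ and $|x|<r/2$, then $\alpha_{n(x)a(\eta)}(A_0)$ lies in $\cB(B_r)$, so it commutes with $Y$. Hence $u(\eta,x)$ is real there. By Schwarz reflection, for each $|x|<r/2$ the function $u(\cdot,x)$ extends holomorphically to the slit disc
$$\Sigma=\{|\eta|<r/2\}\setminus(-r/2,0],$$
where it is bounded by $1$.

Fix a function $\chi\in C_c^\infty(B_{1/2})$ which equals $1$ near $0$ and satisfies $|\widehat\chi(p)|\leq Ce^{-|p|^{3/4}}$. A cutoff of Gevrey order between $1$ and $4/3$ has this property. Define
$$w(\eta,p)=\int_{\R^d}u(\eta,x)\chi(x/r)e^{-ip\cdot x}\,dx.$$
This function is holomorphic for $\eta\in\Sigma$, and $|w|\leq Cr^d$. In the lower half plane we have
$$w(\eta,p)=r^d\,\langle Y\Omega,\widehat\chi(r(p-P))\Phi(\eta)\rangle.$$
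Separate the ranges $|P|\leq|p|/2$ and $|P|>|p|/2$, and use (\ref{momentumdecay}) in the second. On the arc $\{|\eta|=r/2,\ \Im\eta\leq-r/4\}$ this gives
$$|w(\eta,p)|\leq Cr^d\exp\big(-c(r|p|)^{3/4}\big).$$

The map $\eta\mapsto\sqrt{2\eta/r}$ sends $\Sigma$ onto the right half of the unit disc. It sends this arc to a fixed arc, and the point $1$ to $\sqrt{2/r}$. So the harmonic measure of the arc, seen from $\eta=1$, is at least $cr^{-1/2}$. The two constants theorem now yields
$$|w(1,p)|\leq Cr^d\exp\big(-cr^{-1/2}(r|p|)^{3/4}\big)=Cr^d\exp\big(-c(r^{1/3}|p|)^{3/4}\big).$$
Finally, by Fourier inversion,
$$|\omega(Y\partial^\beta A_0)|=|\partial_x^\beta u(1,0)|\leq\int_{\R^d}|p|^{|\beta|}\,|w(1,p)|\,dp\ll_\beta r^{\,d-(|\beta|+d)/3}.$$
This proves Proposition \ref{propisolation}.

\begin{thebibliography}{99}

\bibitem{BB}
H.J.Borchers and D.Buchholz, \textit{Global properties of vacuum states in de Sitter space}. Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999), 23--40.

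\bibitem{BEM}
J.Bros, H.Epstein and U.Moschella, \textit{Particle decays and stability on the de Sitter universe}. Ann. Henri Poincar\'e 11 (2010), 611--658.

\bibitem{CM}
W.Casselman and D.Mili\v{c}i\'c, \textit{Asymptotic behavior of matrix coefficients of admissible representations}. Duke Math. J. 49 (1982), 869--930.

\bibitem{CHH}
M.Cowling, U.Haagerup and R.Howe, \textit{Almost $L^2$ matrix coefficients}. J. reine angew. Math. 387 (1988), 97--110.

\bibitem{Dix}
J.Dixmier, \textit{$C^*$-algebras}. North-Holland, Amsterdam, 1977.

\bibitem{Dobrev}
V.K.Dobrev, G.Mack, V.B.Petkova, S.G.Petrova and I.T.Todorov, \textit{Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to Conformal Quantum Field Theory}. Lecture Notes in Physics 63, Springer, 1977.

\bibitem{Fred}
K.Fredenhagen, \textit{A remark on the cluster theorem}. Comm. Math. Phys. 97 (1985), 461--463.

\bibitem{Garnett}
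J.B.Garnett, \textit{Bounded Analytic Functions}. Graduate Texts in Mathematics 236, Springer, 2007.

\bibitem{HM}
R.Howe and C.C.Moore, \textit{Asymptotic properties of unitary representations}. J. Funct. Anal. 32 (1979), 72--96.

\bibitem{Hu}
Y.Hu, \textit{The subconvexity bound for triple product L-function in level aspect}. arXiv preprint, 2014.

\bibitem{Knapp}
A.W.Knapp, \textit{Representation Theory of Semisimple Groups}. Princeton University Press, 1986.

\bibitem{NS}
E.Nelson and W.F.Stinespring, \textit{Representation of elliptic operators in an enveloping algebra}. Amer. J. Math. 81 (1959), 547--560.

\bibitem{PSS}
J.Penedones, K.Salehi Vaziri and Z.Sun, \textit{Hilbert space of quantum field theory in de Sitter spacetime}. arXiv:2301.04146.

\bibitem{Puk}
L.Puk\'anszky, \textit{On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group. I}. Trans. Amer. Math. Soc. 100 (1961), 116--152.

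\bibitem{Repka}
J.Repka, \textit{Tensor products of unitary representations of $\mathrm{SL}_2(\R)$}. Amer. J. Math. 100 (1978), 747--774.

\bibitem{Venk}
A.Venkatesh, \textit{Sparse equidistribution problems, period bounds and subconvexity}. Ann. of Math. (2) 172 (2010), 989--1094.

\end{thebibliography}
\end{document}
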